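\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathsf L}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\Hac}{\mathscr H_{\mathrm{ac}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\title[Scattering with square summable potentials]{The scattering of fractional Schr\"odinger operators with square summable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 47A40, 35R11}
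\keywords{fractional Schr\"odinger operator, wave operator, asymptotic completeness, Dollard modifier, rough potential}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^{s/2}+V$ on $\R^n$ with $s>0$, and let $\mu_j$ be the size of $|x|V$ on the $j$-th dyadic annulus. Short range scattering theory requires $\sum\mu_j<\infty$. We assume only $\sum\mu_j^2<\infty$, with no smoothness of $V$, and prove that wave operators modified by an explicit scalar phase exist and are asymptotically complete. Within this class we obtain a necessary and sufficient condition for the existence of the ordinary wave operators, and existence implies asymptotic completeness. Square summability is optimal when $n\ge2$: every sequence outside $\ell^2$ dominates a potential for which no scalar phase works. We also find the optimal polynomial weights for eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

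Throughout the paper, $n\ge1$ and $s>0$ are arbitrary, $H_0=(-\Delta)^{s/2}$ acts in $L^2(\R^n)$ with domain $H^s$, and $H=H_0+V$ with a real $V\in L^2_{\mathrm{loc}}$. We measure $V$ on dyadic annuli. Put $R_0=0$ and, for $j\ge1$,
\[
R_j=2^{j-1},\qquad X_j=\{R_{j-1}<|x|<R_j\},\qquad \mu_j=R_j\|\mathbf 1_{X_j}V\|_{H^s\to L^2}.
\]
For bounded $V$ we have $\mu_j\le R_j\|V\|_{L^\infty(X_j)}$.

\begin{definition}
We call $V$ admissible if each $\mathbf 1_{X_j}V:H^s\to L^2$ is compact and $\mu_j\to0$. An admissible $V$ is square summable if $\sum_j\mu_j^2<\infty$.
\end{definition}

For admissible $V$, the operator $H$ is self-adjoint on $H^s$ with essential spectrum $[0,\infty)$. Write $\Hac$ and $\mathscr H_{\mathrm{sc}}$ for its absolutely continuous and singular continuous subspaces. Zhang, Huang and Zheng \cite[Theorems 1.2 and 1.3]{ZHZ} proved that the wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}
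\]
exist and are asymptotically complete when $V$ is of short range in the sense of Agmon and H\"ormander. By \cite[Theorem 2.3]{ZHZ}, such a potential is admissible and satisfies $\sum\mu_j<\infty$. Our aim is to replace $\ell^1$ by $\ell^2$, and to show that this cannot be improved.

Let $\Delta_\Sp$ be the Laplacian on $\Sp=\Sp^{n-1}$, with $\Delta_\Sp=0$ if $n=1$. Define
\begin{equation}\label{phase}
\Theta_R(\omega)=\int_1^R\big(e^{r^{-1}\Delta_\Sp}V(r\,\cdot)\big)(\omega)\,dr,\qquad \omega\in\Sp .
\end{equation}
Thus $V$ is averaged over a transversal distance of order $\sqrt r$ and then integrated along a ray. With $D=-i\nabla$, set
\[
U(t)=\exp\Big(-itH_0\mp i\,\frac{\Theta_{|t|}(\pm D/|D|)}{s|D|^{s-1}}\Big),\qquad \pm t\ge1 .
\]
Our main result is as follows.

\begin{theorem}\label{thmA}
If $V$ is square summable, then the limits $W_\pm^\Theta=\slim_{t\to\pm\infty}e^{itH}U(t)$ exist on $L^2$, intertwine $H_0$ and $H$, and are asymptotically complete:
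\[
\operatorname{Ran}W^\Theta_+=\operatorname{Ran}W^\Theta_-=\Hac,\qquad \mathscr H_{\mathrm{sc}}=\{0\}.
\]
\end{theorem}

This tells us exactly which square summable potentials have ordinary wave operators.

\begin{theorem}\label{thmB}
Let $V$ be square summable. For $s\neq1$, the operators $W_\pm$ exist if and only if $\Theta_R$ converges in measure on $\Sp$ as $R\to\infty$. For $s=1$, they exist if and only if $e^{i\Theta_R}$ converges in measure. Whenever they exist, they are asymptotically complete and $W_+^*W_-$ is unitary.
\end{theorem}

For example, the criterion holds if $\int|V|\langle x\rangle^{1-n}dx<\infty$, because $\Theta_R$ then converges in $L^1(\Sp)$. This covers the case $\sum\mu_j<\infty$. If $V\ge0$ and $s\ne1$, the criterion says that $\sup_R\Theta_R<\infty$ almost everywhere.

The next theorem shows that no weaker condition on the size of the $\mu_j$ is sufficient.

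\begin{theorem}\label{thmC}
Let $n\ge2$, and let $\delta_j\ge0$ satisfy $\sum\delta_j^2=\infty$. There is a smooth admissible $V$ with $|V|\le\delta_j/R_j$ on $X_j$ such that $\Theta_R$ converges uniformly, while $|\mathscr Fe^{-itH}\psi|$ has no limit in $L^2$ as $t\to+\infty$ for any $\psi\in\Hac\setminus\{0\}$. In particular $W_\pm$ do not exist, and no such $e^{-itH}\psi$ is asymptotic to $e^{-iS(t,D)}f$ for any real phase $S$ and any $f\in L^2$.
\end{theorem}

For the bound $|V(x)|\le C\langle x\rangle^{-1}\log^{-\beta}(2+|x|)$, the short range theory needs $\beta>1$. Theorems \ref{thmA} and \ref{thmB} hold for $\beta>\frac12$, and for $n\ge2$ they fail at $\beta=\frac12$. The spectral information that we use requires only admissibility.

\begin{theorem}\label{thmD}
Let $V$ be admissible. Then $\mathscr H_{\mathrm{sc}}=\{0\}$, and the non-zero eigenvalues of $H$ have finite multiplicity and are discrete in $\R\setminus\{0\}$. The corresponding eigenfunctions satisfy
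\[
\langle x\rangle^\alpha(I-\Delta)^{s/2}u\in L^2\qquad\text{for all }\alpha<s+\tfrac n2 .
\]
If $s$ is not an even integer, this can fail at $\alpha=s+\frac n2$, even for bounded $V$ of compact support.
\end{theorem}

The range obtained in \cite[Theorem 1.4]{ZHZ} for short range potentials is $\alpha<s$.

The short range theory goes back to Agmon \cite{A} and Agmon--H\"ormander \cite{AH}. For $s=2$, Ionescu--Schlag \cite{IS} enlarged it by $L^{(n+1)/2}$ potentials. That extension is in a different direction, and our class does not contain it. For fractional operators, Ishida--Wada \cite{IW} and \cite[Proposition 1.5]{ZHZ} proved non-existence of $W_\pm$ for slowly decaying potentials of one sign. Ishida--Merz \cite{IM} recently treated Hardy potentials and their perturbations with power decay.

Modified wave operators were introduced by Dollard \cite{Do}. In higher dimensions, the usual long range theory requires decay of derivatives of $V$; see Derezi\'nski--G\'erard \cite{DG} and Ito--Skibsted \cite{ISk}, and Kitada \cite{Kit} for fractional powers. For $n=1$ and $s=2$, much more is known about rough potentials. Christ--Kiselev \cite{CK} constructed modified wave operators for $V\in L^p$ with $1<p<2$, and Kiselev \cite{K} excluded singular continuous spectrum when $V=O(|x|^{-1})$. Some one-dimensional results have no analogue for $n\ge2$. Indeed, Becker--Yang \cite{BY} showed that $\int V^2|x|^{1-n+\gamma}dx<\infty$ with $0\le\gamma<\frac13$ allows pure point spectrum. For decreasing radial majorants, our hypothesis corresponds to $\gamma=1$. We do not know of Theorems \ref{thmA}--\ref{thmC} in the literature even for $s=2$ and $n\ge2$.

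The method of \cite{ZHZ} is not available here, since $V$ need not map $B_s^*$ into the Agmon--H\"ormander space $B$. There are two difficulties.

The first is that a rough $V$ can change the momentum by any amount. We show that waves nevertheless become radial and outgoing at a polynomial rate. The proof combines Mourre's commutator \cite{M} with a propagation observable in the sense of \cite{DG}. This observable is nearly singular on the cone $|x|=vt$, where $v$ is the group velocity, and it was suggested by Alinhac's ghost weight \cite{Al}. The resulting estimate reduces $H$ to an evolution equation on $\Sp$ in the variable $|x|$.

The second is that, even after $\Theta$ is removed, the annulus $X_j$ changes the wave by an amount of order $\mu_j$, which is not summable. We pass to complex energies, where the equation on $\Sp$ becomes parabolic. The idea of using such an equation in place of a WKB phase, and of exploiting its analyticity in the energy, comes from the work of Denisov \cite{De1,De2}. Completeness follows from an estimate for the loss of mass that is uniform up to the real axis.

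Section \ref{sec2} contains the commutator estimates and Section \ref{sec3} the propagation estimates. Section \ref{sec4} carries out the reduction to the sphere, and Section \ref{sec5} studies the reduced equation. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec6}, and Theorem \ref{thmC} in Section \ref{sec7}. Section \ref{sec8} completes the proof of Theorem \ref{thmD}.

We write $\langle f,g\rangle=\int f\bar g$, $\|\cdot\|$ for $L^2$ norms, and $\|u\|_s=\|(I-\Delta)^{s/2}u\|$. We also put
\[
\hat x=x/|x|,\qquad p(\xi)=|\xi|^s,\qquad \sigma=\min\{s,1\}.
\]
To an energy $\lambda>0$ we always attach $k=\lambda^{1/s}$ and $v=sk^{s-1}$. The spectral projections of $H$ and $H_0$ are $E(\cdot)$ and $E_0(\cdot)$. The class $\mathcal C$ consists of the real smooth functions on $\R^n$ that are equal to a constant outside a compact set, and $\mathcal C_0$ consists of those that also vanish near $0$. The potential is always admissible.

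\section{Commutator Estimates and Discreteness of Eigenvalues}\label{sec2}

Smooth dyadic cutoffs $\gamma_j$ satisfy $\sum\|\gamma_ju\|_s^2\le C\|u\|_s^2$, by Leibniz' rule and interpolation. Hence
\begin{equation}\label{tail}
\langle x\rangle V:H^s\to L^2\text{ is compact},\qquad \lim_{r\to\infty}\|\mathbf 1_{\{|x|>r\}}\langle x\rangle V\|_{H^s\to L^2}=0 .
\end{equation}
We shall often use $\|u\|_s\le C(\|u\|+\|Hu\|)$, and the fact that $m(D)$ has a Schwartz kernel when $m\in C_c^\infty$.

\begin{lemma}\label{lmcomm}
Let $\gamma\in\mathcal C$, $\gamma_t=\gamma(\cdot/t)$, $t\ge1$, $m\in C_c^\infty(\R^n)$ and $\chi\in C_c^\infty(\R^n\setminus\{0\})$. Then
\begin{gather}
\|[H_0,\gamma_t]u\|\le Ct^{-\sigma}\|u\|_s,\qquad \|[m(D),\gamma_t]u\|_s\le Ct^{-1}\|u\|,\label{c1}\\
\big\|\chi(D)\big(i[H_0,\gamma_t]-t^{-1}\nabla p(D)\cdot(\nabla\gamma)_t\big)u\big\|\le Ct^{-2}\|u\|.\label{c2}
\end{gather}
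If $\nabla\gamma$ is supported in a fixed ball, the constants are bounded by a fixed $C^l$ norm of $\gamma$.
\end{lemma}

\begin{proof}
Expand the compactly supported part of $\gamma_t$ in exponentials and use $[q(D),e^{i\eta\cdot x}]=(q(D)-q(D-\eta))e^{i\eta\cdot x}$. The required symbol bounds are the mean value theorem for $m$ and
\begin{gather*}
|p(\xi)-p(\xi-\eta)|\le C|\eta|^\sigma\langle\eta\rangle^s\langle\xi-\eta\rangle^s,\\
|\chi(\xi)|\,|p(\xi)-p(\xi-\eta)-\nabla p(\xi)\cdot\eta|\le C|\eta|^2\langle\eta\rangle^s.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{lmfc}
Let $H',H''\in\{H_0,H\}$. Suppose that $B$ is bounded on $L^2$ and on $H^s$, and that $\|(H'B-BH'')u\|\le\delta\|u\|_s$. For $h\in C_c^\infty(\R)$ and $h_1(\lambda)=(\lambda+i)h(\lambda)$,
\[
\|h(H')B-Bh(H'')\|\le C\delta\int\langle\tau\rangle|\hat h_1(\tau)|\,d\tau .
\]
One can take $\delta=Ct^{-\sigma}$ for $B=\gamma_t$ if $H'=H''$. If $\gamma\in\mathcal C_0$, the same $\delta$ works for $B=\gamma_t$ and $B=\gamma_tm(D)$ with any $H',H''$.
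\end{lemma}

\begin{proof}
Write the difference as
\[
h_1(H')\big((H'+i)^{-1}B-B(H''+i)^{-1}\big)+\big(h_1(H')B-Bh_1(H'')\big)(H''+i)^{-1}.
\]
Apply the resolvent identity to the first term, and Fourier inversion and Duhamel's formula to the second. The last two statements follow from \eqref{tail} and \eqref{c1}.
\end{proof}

Let $I_0\subset(0,\infty)$ be a compact interval. Fix a real radial $\chi\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ near $p^{-1}(I_0)$, and put
\begin{gather*}
A=\tfrac12\chi(D)(x\cdot D+D\cdot x)\chi(D),\\
M(u)=s\|H_0^{1/2}\chi(D)u\|^2+2\re\langle iAu,Vu\rangle .
\end{gather*}
The operators $\langle x\rangle^{-1}A$ and $A\langle x\rangle^{-1}$ are bounded, so $M$ is continuous on $H^s$. If $u\in H^s$ has compact support, then $M(u)=2\re\langle iAu,Hu\rangle$. For $\varphi\in C_c^\infty$, \eqref{c2} gives
\begin{equation}\label{c3}
|\langle A\varphi_tu,[H_0,\varphi_t]u\rangle|\le C\|\varphi_tu\|\big(\|(\nabla\varphi)_tu\|+t^{-1}\|u\|\big).
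\end{equation}

\begin{proposition}\label{prM}
The operator $H$ has finitely many eigenvalues in $I_0$, counted with multiplicity. Every interior point of $I_0$ that is not an eigenvalue lies in an open interval $I\subset I_0$ such that, for some $c_0>0$,
\begin{equation}\label{mourre}
M(u)\ge c_0\|u\|^2-C\|(H-\lambda)u\|^2,\qquad u\in H^s,\ \lambda\in I .
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda\in I_0$ we have $sp\chi^2\ge c-C(p-\lambda)^2$. Therefore
\begin{equation}\label{m0}
M(u)\ge c'\|u\|^2-C\|(H-\lambda)u\|^2-C\|\langle x\rangle Vu\|^2 .
\end{equation}
Suppose $Hu=\lambda u$, and take $\varphi=1$ near $0$. By \eqref{c3},
\[
M(\varphi_tu)=2\re\langle iA\varphi_tu,[H_0,\varphi_t]u\rangle\to0 .
\]
Thus $M(u)=0$ and $\|u\|\le C\|\langle x\rangle Vu\|$. By \eqref{tail}, no infinite orthonormal sequence of such eigenfunctions exists.

If $\lambda_0$ is not an eigenvalue, compactness gives
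\[
\|\langle x\rangle Vu\|\le\epsilon\|u\|_s+C_\epsilon\|(H-\lambda_0)u\|
\]
for every $\epsilon>0$. Inserting this in \eqref{m0} proves \eqref{mourre} at $\lambda_0$, and hence for nearby $\lambda$.
\end{proof}

We call such an interval $I$ \emph{regular}. The regular intervals cover $(0,\infty)$ except for a countable set.

\section{Propagation Estimates}\label{sec3}

Fix a regular interval $I$, and let $\Gamma=\{y\in\R^n;\ |y|\in v(\bar I)\}$. This section is devoted to the following result.

\begin{proposition}\label{prP}
There is $c>0$, depending only on $H$ and $I$, with the following property. Let $h\in C_c^\infty(I)$, let $\Sigma\subset\R^n\setminus\{0\}$ be compact, and let
\begin{equation}\label{data}
\psi(t)=e^{-i(t-T_0)H}h(H)e^{-iT_0H_0}f,
\end{equation}
where $T_0\ge1$, $\supp\hat f\subset\Sigma$ and $\|f\|+T_0^{-1/2}\|xf\|\le C_0$. Then, for $t\ge T_0$,
\begin{align}
\|\gamma_t\psi(t)\|&\le Ct^{-c}&&\text{if $\gamma\in\mathcal C$ vanishes near $\Gamma$},\label{P1}\\
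\|\gamma_t(D-\hat x|D|)\chi(D)\psi(t)\|&\le Ct^{-c}&&\text{if $\gamma\in C_c^\infty(\R^n\setminus\{0\})$}.\label{P2}
\end{align}
For fixed $h,\Sigma,C_0,\gamma$, the constant $C$ is independent of $T_0$ and $f$.
\end{proposition}

We first consider solutions whose energy is almost sharp. Let $\lambda\in I$, and suppose that
\[
i\partial_tu=Hu,\qquad \|u\|=1,\qquad \|(H-\lambda)u\|\le\eta,\qquad t^{-\sigma}\le\eta\le1 .
\]
Put
\[
y=\frac x{vt},\quad \rho=|y|,\quad \zeta=\frac Dk,\quad w=\chi(D)u,\quad Y=(\zeta-\hat x)w .
\]
For $\gamma\in\mathcal C_0$, \eqref{tail} and \eqref{c1} give $\|(H_0-\lambda)\gamma(y)u\|\le C\eta$. If $m\in\mathcal C$ vanishes on $\{|\xi|=k\}$, then $\langle\xi\rangle^s|m|\le C|p-\lambda|$, and therefore
\begin{equation}\label{ell}
\|\gamma(y)m(D)u\|_s\le C\eta .
\end{equation}
This applies in particular to $m=1-\chi$. Expanding $|Y|^2$ and using \eqref{ell} to replace $|\zeta|^2$ by $1$, we also get
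\begin{equation}\label{square}
\re\langle\gamma(y)(1-\hat x\cdot\zeta)w,w\rangle=\tfrac12\int\gamma(y)|Y|^2+O(\eta).
\end{equation}
If $q(y,\zeta)$ is a polynomial in $\zeta$, we write $q^\circ$ for the differential operator obtained by placing $\zeta$ on the right.

\begin{lemma}\label{lmH}
Let $\Phi(y,\zeta)$ be affine in $\zeta$, with coefficients in $\mathcal C_0$. Then
\[
t\frac d{dt}\re\langle\Phi^\circ w,w\rangle=\re\big\langle((\zeta-y)\cdot\nabla_y\Phi)^\circ w,w\big\rangle+2t\re\langle i\Phi^\circ w,Vw\rangle+O(\eta).
\]
\end{lemma}

\begin{proof}
We have $i\partial_tw=H_0w+\chi(D)Vu$. By \eqref{c2}, the explicit time dependence and the commutator with $H_0$ produce the first term, with $\zeta-y$ replaced by $v^{-1}\nabla p(D)-y$. The symbols $v^{-1}\nabla p$ and $\xi/k$ agree on $\{|\xi|=k\}$, so this replacement costs $O(\eta)$ by \eqref{ell}.

The operator $\Phi^\circ-(\Phi^\circ)^*$ is multiplication by a function of size $O(1/t)$ supported in $|x|\ge ct$. Hence the potential contributes
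\[
2t\re\langle i\chi(D)\Phi^\circ w,Vu\rangle+O(\eta).
\]
Choose $\gamma\in\mathcal C_0$ equal to $1$ near the supports of the coefficients. We may insert $\gamma(y)$ in front of $V$, and $t\gamma(y)V:H^s\to L^2$ is uniformly bounded. By \eqref{c1} and \eqref{ell}, we can then remove $\chi(D)$ and replace $u$ by $w$.
\end{proof}

Now let all objects depend on a large parameter $T$. A quantity is \emph{negligible} if it is $O(T^{-c})$ for some $c>0$. We call $u$ \emph{outgoing} at time $t$ if $\|\min\{|\rho-1|,1\}u(t)\|$ and $\|Y(t)\|$ are negligible. In the next lemma, the exponents and constants in the conclusion depend only on $H$, $I$ and the corresponding ones in the hypotheses.

\begin{lemma}\label{lmout}
Let $\|(H-\lambda)u\|$ be negligible, and let $T^{1/2}\le t_0\le T$. Assume one of the following:
\begin{itemize}
\item[(a)] $t_0=T^{3/4}$, and $\|u(t_0)\|_{L^2(\rho>1)}$ is negligible;
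\item[(b)] $u$ is outgoing at time $t_0$.
\end{itemize}
Then $u$ is outgoing at every $t\in[T,2T]$.
\end{lemma}

\begin{proof}
We work on $[t_0,2T]$. Let $\eta$ be a negative power of $T$ that bounds $t_0^{-\sigma}$ and the negligible quantities in the hypotheses. Let $\epsilon=T^{-\delta}$. The cutoffs below have derivatives bounded by powers of $\epsilon^{-1}$. Consequently, all errors from commutators, from \eqref{ell}, and from Step 1 are $O(\epsilon^{-C}\eta^{1/3})$ with $C$ independent of $\delta$. We take $\delta$ so small that they are $O(\epsilon)$. The constants denoted by $c$ do not depend on $\delta$.

\emph{Step 1: the region outside the cone.} Let $f(\rho)$ increase from $0$ at $1+\epsilon/4$ to $1$ at $1+\epsilon/2$. Apply Lemma \ref{lmH} to $\Phi=f^2$. The term containing $V$ vanishes, and
\[
(\zeta-y)\cdot\nabla_y\Phi=-(f^2)'(\rho)\big((1-\hat x\cdot\zeta)+(\rho-1)\big).
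\]
By \eqref{square}, $t\frac d{dt}\|fw\|^2\le C\epsilon^{-C}\eta$. Integration and \eqref{ell} give $\|fu\|\le C\epsilon^{-C}\eta^{1/3}$. By \eqref{c1}, the same bound holds for $w$ and its derivatives in $\{\rho\ge1+\epsilon\}$. We can therefore restrict all integrals below to $\{\rho\le1+\epsilon\}$.

\emph{Step 2: an observable away from the origin.} Let $\rho_0\le\frac14$ be a small constant, to be fixed in Step 3. Let $\vartheta(\rho)$ increase smoothly from $0$ at $\rho_0/2$ to $1$ at $\rho_0$. For $\rho\le1+\epsilon$, define
\[
g=1+4\epsilon-\rho^2\ge\epsilon,\qquad \theta=\vartheta^2\rho g^{-1/2},\qquad \Psi(\rho)=3\int_\rho^{1+\epsilon}r\theta(r)\,dr .
\]
Since $\rho\theta$ is nondecreasing, on this interval we have
\begin{equation}\label{weights}
\begin{gathered}
\rho\theta'\ge\theta/g,\qquad \Psi\ge3\rho\theta(1+\epsilon-\rho),\\
c(1+\epsilon-\rho)\le\Psi\le C(1+\epsilon-\rho)^{1/2}\le Cg^{1/2}.
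\end{gathered}
\end{equation}
Extend $\theta$ and $\Psi$ smoothly so that they vanish for $\rho\ge2$. Set
\[
\Phi=\Psi(\rho)+\theta(\rho)\,y\cdot(y-\zeta),\qquad F(t)=\Psi(0)+\re\langle(\Phi-\Psi(0))^\circ w,w\rangle .
\]
Because $\Psi'=-3\rho\theta$, a direct computation gives
\[
(\zeta-y)\cdot\nabla_y\Phi=-\theta(|\zeta|^2-\rho^2)-\rho\theta'(\rho-\hat x\cdot\zeta)^2,\qquad\rho\le1+\epsilon .
\]
Put
\[
z=(\rho-\hat x\cdot\zeta)w,\qquad \mathcal D=\int\theta\big(g|w|^2+g^{-1}|z|^2\big).
\]
By \eqref{ell}, \eqref{weights} and an integration by parts, the first term in Lemma \ref{lmH} is at most
\[
-\mathcal D+4\epsilon\int\theta|w|^2+C\epsilon\le-\mathcal D+C\epsilon^{1/2}.
\]
The real multiplier $\Psi-\Psi(0)$ does not contribute to the second term. Since $t\rho=|x|/v$, that term is at most
\[
C\big\|(\theta/g)^{1/2}z\big\|\,\big\||x|V(\theta g)^{1/2}w\big\|\le o(1)\mathcal D+C\epsilon .
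\]
Here we used \eqref{tail} and the bound $\|\gamma w\|_s\le C\|\gamma w\|+O(\epsilon)$, where $\gamma$ is a smooth extension of $(\theta g)^{1/2}$. Thus, for large $T$,
\begin{equation}\label{Fprime}
tF'\le-\tfrac12\mathcal D+C\epsilon^{1/2}.
\end{equation}
By \eqref{ell} and \eqref{square}, we also have
\begin{equation}\label{Fform}
\begin{split}
F&=\int\Psi|u|^2+\re\int\rho\theta z\bar w+O(\epsilon)\\
&=\int\big(\Psi-\rho\theta(1-\rho)\big)|u|^2+\tfrac12\int\rho\theta|Y|^2+O(\epsilon).
\end{split}
\end{equation}

\emph{Step 3: an observable near the origin.} Let $\varphi(y)$ equal $1$ for $\rho\le\rho_0$ and $0$ for $\rho\ge2\rho_0$. Put $G(t)=t^{-1}\langle A\varphi u,\varphi u\rangle$. Then
\[
|G|\le C(\rho_0+t^{-1})\|\varphi u\|^2
\]
with $C$ independent of $\rho_0$, and
\[
tG'=M(\varphi u)-G+2\re\big\langle iA\varphi u,(i\partial_t\varphi)u-[H_0,\varphi]u\big\rangle .
\]
By \eqref{c1}, $\|(H-\lambda)\varphi u\|\le C\eta$. Fix $\rho_0$ small. Then \eqref{mourre} and \eqref{c3} give
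\begin{equation}\label{Gprime}
\begin{split}
tG'&\ge\tfrac12c_0\|\varphi u\|^2-C\|u\|^2_{L^2(\rho_0\le\rho\le2\rho_0)}-C\epsilon\\
&\ge\tfrac12c_0\|\varphi u\|^2-C\mathcal D-C\epsilon .
\end{split}
\end{equation}

\emph{Step 4: conclusion.} Let $L=F-\delta_0G$ with a small constant $\delta_0>0$. The first line of \eqref{Fform} and \eqref{weights} give $|L|\le C(\mathcal D+\|\varphi u\|^2+\epsilon)$. By \eqref{Fprime} and \eqref{Gprime}, it follows that $tL'\le-cL+C\epsilon^{1/2}$. Hence
\[
L(t)\le(t_0/t)^c|L(t_0)|+C\epsilon^{1/2}.
\]
In case (a) we have $|L(t_0)|\le C\epsilon^{-1/2}$ and $t_0/t\le T^{-1/4}$ for $t\ge T$. In case (b), the second line of \eqref{Fform} and \eqref{weights} give $|L(t_0)|\le C\epsilon^{1/2}$. For small $\delta$, both cases yield $L\le C\epsilon^{1/2}$ on $[T,2T]$. The same two formulas give
\[
L\ge c\int(1+\epsilon-\rho)|u|^2+c\int_{\rho\ge\rho_0}|Y|^2-C\epsilon .
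\]
Together with Step 1, this shows that $\|\min\{|\rho-1|,1\}u\|$ is negligible. It also bounds $Y$ for $\rho\ge\rho_0$. For $\rho\le\rho_0$, we bound $Y$ by $C\|\varphi u\|+C/t$ using \eqref{c1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prP}]
We prove the estimates at a large time $t=T$. Let $\kappa=\sigma/20$. Choose $O(T^\kappa)$ real functions $h_m$ with $\sum h_m^2=1$ on $\supp h$ and $|h_m^{(l)}|\le C_lT^{l\kappa}$, each supported within distance $T^{-\kappa}$ of a point $\lambda_m\in I$. Put $\psi_m=h_m(H)\psi$.

Let $B$ be the operator in \eqref{P1} or a component of the one in \eqref{P2}. Lemma \ref{lmfc} gives $\|[B,h_m(H)]\|\le CT^{\kappa-\sigma}$, so
\[
\|B\psi(T)\|^2=\sum_m\|B\psi_m(T)\|^2+O(T^{2\kappa-\sigma}).
\]
The terms with $\|\psi_m\|<T^{-\kappa}$ contribute $O(T^{-\kappa})$. In view of \eqref{ell}, it suffices to prove for the remaining $m$ that $\psi_m/\|\psi_m\|$ is outgoing at time $T$, with $\lambda=\lambda_m$.

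Suppose first that $T>T_0^2$, and put $t_0=T^{3/4}$. We have $\|xe^{-iT_0H_0}f\|\le CT^{1/2}$. For $\gamma\in\mathcal C_0$, Lemma \ref{lmfc} then gives
\[
\|\gamma_{t_0}\psi_m(T_0)\|\le CT^{-1/4}+CT^{\kappa-3\sigma/4}.
\]
So case (a) of Lemma \ref{lmout} applies to $\psi_m(t-t_0+T_0)/\|\psi_m\|$. The time shift is $O(T^{3/4})$, and it does not affect the outgoing property at time $T$.

Now suppose that $T\le T_0^2$. If $\supp\hat f\subset\Sigma$ and $\gamma\in\mathcal C$, then
\begin{equation}\label{free}
\big\|\big(\gamma(x/t)-\gamma(\nabla p(D))\big)e^{-itH_0}f\big\|\le Ct^{-1}\|\langle x\rangle f\| .
\end{equation}
For exponentials $\gamma$, this follows from Duhamel's formula and the identity $(x-t\nabla p(D))e^{-itH_0}=e^{-itH_0}x$. The general case follows by superposition.

Put $f_m=(h_mh)(H_0)f$, so that $\|\langle x\rangle f_m\|\le CT_0^{1/2}$. Take $\gamma\in\mathcal C_0$ equal to $1$ on $\nabla p(\Sigma)$. Lemma \ref{lmfc} and \eqref{free} give
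\[
\psi_m(T_0)=e^{-iT_0H_0}f_m+O(T^{-\sigma/4}).
\]
On $\supp\hat f_m$ we have $|\xi|=k+O(T^{-\kappa})$ and $\nabla p(\xi)=v\xi/k+O(T^{-\kappa})$. Apply \eqref{free} to $f_m$, first with a smooth function comparable to $\min\{|\rho-1|,1\}^2$, and then with the components of $\hat x$ cut off near $\rho=1$. This shows that $\psi_m/\|\psi_m\|$ is outgoing at $t_0=T_0$, and case (b) applies.
\end{proof}

\section{Reduction to the Sphere}\label{sec4}

Keep $I$ fixed, and regard $\mathcal K=L^2(I\times\Sp)$ as a subspace of $L^2(\R\times\Sp)$. Choose a radial $\beta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ near $\Gamma$. For a bounded $L^2$-valued function $\psi(t)$, define its \emph{profile} by
\[
\mathcal Y\psi(r)(\lambda,\omega)=(2\pi)^{-\frac12}r^{\frac{n-1}2}\int_0^\infty e^{it\lambda}\beta(r\omega/t)\psi(t,r\omega)\,dt .
\]
Put $[F]_R=\big(R^{-1}\int_R^{2R}\|F(r)\|^2dr\big)^{1/2}$. By Plancherel's theorem in $t$, there is $K=K(\beta)$ such that
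\begin{gather}
[\mathcal Y\psi]_R\le C\sup_{R/K\le t\le KR}\|\psi(t)\|,\label{pl1}\\
\inf_{R\le t\le2R}\|\psi(t)\|\le C\sup_{R/K\le R'\le KR}[\mathcal Y\psi]_{R'}+\sup_{R\le t\le2R}\|(1-\beta_t)\psi(t)\| .\label{pl2}
\end{gather}
For a solution $\psi(t)=e^{-itH}\psi(0)$, the operator $h(H)$ acts by convolution in time. Since $|\partial_t\beta(x/t)|\le C/|x|$,
\begin{equation}\label{pl3}
[\mathcal Y(h(H)\psi)-h(\lambda)\mathcal Y\psi]_R\le C_hR^{-1}\|\psi(0)\|,\qquad h\in C_c^\infty(\R).
\end{equation}

We now define the equation on the sphere. Let $V^\flat=m_0(D)V$, where $m_0\in C_c^\infty$ is real, radial, and equal to $1$ near $\supp\chi-\supp\chi$. Testing the definition of $\mu_j$ on translates of a bump function bounds the $L^2$ norm of $V$ on unit balls. It follows that
\begin{equation}\label{flat}
|V^\flat(r\omega)|\le\mu(r)/r,\qquad r\ge1,
\end{equation}
where $\mu$ is bounded and tends to $0$. If $V$ is square summable, then $\int_1^\infty\mu^2\,dr/r<\infty$.

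Let $N\ge3$ be an integer, and put
\[
\LL=-r^{-2}\Delta_\Sp,\qquad P=\exp(-r^{2/N}\LL),\qquad \widetilde V(r)=P\big(V^\flat(r\,\cdot)\big).
\]
The expansion $k-\sqrt{k^2-l}=\sum_{i\ge1}c_ik^{1-2i}l^i$ has $c_1=\frac12$ and all $c_i>0$. Re-expanding the terms with $i\ge2$ in powers of $l/(1+l)$ and truncating, we obtain
\[
\Lambda_k(l)=\frac l{2k}+\sum_{j=2}^Na_j(k)\Big(\frac l{1+l}\Big)^j=k-\sqrt{k^2-l}+O(l^{N+1})\qquad(l\to0).
\]
Each $a_j$ is a polynomial in $1/k$ with non-negative coefficients. Let $\mathcal U(r,r_0)$ be the propagator of
\begin{equation}\label{model}
i\partial_r\phi=\big(\Lambda_k(\LL)+v^{-1}\widetilde V(r)\big)\phi .
\end{equation}
The operators $\Lambda_k(\LL)$ commute with each other and $\widetilde V$ is bounded, so $\mathcal U$ is given by a Dyson series. It is unitary on $L^2(\Sp)$ for each $\lambda\in I$, and hence on $\mathcal K$.

\begin{proposition}\label{prR}
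Let $N$ be large, depending on $H$ and $I$. For $\psi$ as in \eqref{data}, there is a $\mathcal K$-valued function $\phi$ such that
\[
[\mathcal Y\psi-e^{ikr}\phi]_R\le CR^{-c},\qquad \|\phi(r)-\mathcal U(r,r_0)\phi(r_0)\|\le Cr_0^{-c}
\]
whenever $R\ge K_1T_0$ and $r\ge r_0\ge K_1T_0$. The constants are independent of $T_0$ and $f$. The statement remains true if $V^\flat$ is changed by a real function that is $O(\langle x\rangle^{-2})$.
\end{proposition}

\begin{proof}
For functions of $(t,x)$ or $(\lambda,x)$, put $[F]_R^2=R^{-1}\iint_{R<|x|<2R}|F|^2$. Call $F$ \emph{small} if $[F]_R\le CR^{-c}$ for $R\ge K_1T_0$, and an \emph{error} if $[F]_R\le CR^{-1-c}$ for these $R$. The functions to which we apply Fourier multipliers all satisfy $\iint_{|x|<R}|F|^2\le CR$ for $R\ge1$. Both notions are therefore preserved by convolution in $x$ with kernels that have an integrable, rapidly decreasing majorant independent of $\lambda$, provided we enlarge $K_1$.

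\emph{Step 1: a Helmholtz equation.} Let $b(t,x)=\vartheta(t/T_0)\beta(x/t)$, where $\vartheta$ is smooth, $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Put $\psi_0=b\psi$ and $\psi_1=\chi(D)\psi_0$. Then
\[
(i\partial_t-H_0)\psi_1=\chi(D)V\psi_0+\chi(D)\big(i\partial_tb-[H_0,b]\big)\psi .
\]
Outside a region where $|x|$ is comparable to $t$, both $\psi_1$ and the last term decay faster than any power of $t+|x|$. By \eqref{c2} and \eqref{P1}, the last term is thus an error.

Lemma \ref{lmfc}, applied to $\psi$ and to $H\psi$, gives $\|\psi_0-\psi_1\|_s\le Ct^{-\sigma}$. Hence $V(\psi_0-\psi_1)$ is an error. By the choice of $m_0$, we have $\chi(D)V\psi_1=\chi(D)V^\flat\psi_1$. Let
\[
\check\psi_1=(2\pi)^{-1/2}\int e^{it\lambda}\psi_1\,dt,\qquad\lambda\in I .
\]
We obtain
\begin{equation}\label{stat}
(H_0-\lambda)\check\psi_1=-\chi(D)V^\flat\check\psi_1+e_1,
\end{equation}
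where $e_1$ is an error with Fourier support in $\supp\chi$. An $O(\langle x\rangle^{-2})$ change in $V^\flat$ can be absorbed into $e_1$.

Equation \eqref{stat} shows that $(|D|-k)\check\psi_1$ is small. By \eqref{P2}, so is $(D-k\hat x)\check\psi_1$. The function
\[
m_\lambda(\xi)=\frac{\chi(\xi)}{|\xi|^s-\lambda}-\frac{2k/v}{|\xi|^2-k^2}
\]
is a smooth symbol of order $-2$, because the two poles cancel. Put
\[
w=\check\psi_1+m_\lambda(D)V^\flat\check\psi_1 .
\]
Then $w-\check\psi_1$ and its gradient are small. Multiplying \eqref{stat} by $(|\xi|^2-k^2)/(|\xi|^s-\lambda)$, which is smooth on $\supp\chi$, we find that
\[
\Big(-\Delta-k^2+\frac{2k}vV^\flat\Big)w\ \text{ is an error},\qquad (D-k\hat x)w\ \text{ is small}.
\]

\emph{Step 2: factorization.} Let $q(r)=r^{(n-1)/2}w(r\,\cdot)\in\mathcal K$. Then $[q]_R\le C$, the functions $q'-ikq$ and $\LL^{1/2}q$ are small, and
\[
q''+(k^2-\LL)q-\frac{2k}vV^\flat q
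\]
is an error. Take $N$ so large that $r^{1/N}\LL^{1/2}q$ is still small. Then $(1-P)q$ is small and $P'q$ is an error.

Put $\varkappa=k-\Lambda_k(\LL)$ and
\[
\phi=(2ik)^{-1}e^{-ikr}P(q'+i\varkappa q).
\]
Since $\|\LL^jP\|\le C_jr^{-2j/N}$, the difference $e^{ikr}\phi-q$ is small. Differentiation gives
\[
2ike^{ikr}\big(\phi'+i\Lambda_k(\LL)\phi\big)=P(q''+\varkappa^2q)+iP\varkappa'q+P'(q'+i\varkappa q).
\]
The last two terms are errors. So is $P(\varkappa^2-k^2+\LL)q$, because $|(k-\Lambda_k(l))^2-k^2+l|\le Cl^{N+1}$ for all $l\ge0$.

The kernel of $P$ is symmetric and Markovian. The Cauchy--Schwarz inequality therefore gives
\[
\|P(V^\flat q)-\widetilde Vq\|^2\le2\|V^\flat(r\,\cdot)\|_\infty^2\langle(1-P)q,q\rangle\le Cr^{-2}\|r^{1/N}\LL^{1/2}q\|^2 .
\]
Thus $\phi$ solves \eqref{model} up to an error. An error has norm $O(r_0^{-c})$ in $L^1((r_0,\infty);\mathcal K)$, so Duhamel's formula proves the second estimate. The first has been proved for $\lambda\in I$. For $\lambda\notin I$ it follows from \eqref{pl3}, applied with a function in $C_c^\infty(I)$ that equals $1$ on $\supp h$.
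\end{proof}

\begin{corollary}\label{corR}
Let $\psi\in E(I)L^2$ and $\psi(t)=e^{-itH}\psi$. Then $(1-\beta_t)\psi(t)\to0$ as $t\to+\infty$, and there is $a\in\mathcal K$ such that
\begin{gather*}
\lim_{R\to\infty}[\mathcal Y\psi-e^{ikr}\mathcal U(r,1)a]_R=0,\\
\|h(H)\psi\|\le C\|h(\lambda)a\|_{\mathcal K},\qquad h\in C_c^\infty(I).
\end{gather*}
Consequently $\mathscr H_{\mathrm{sc}}=\{0\}$.
\end{corollary}

\begin{proof}
For the solutions \eqref{data} with $T_0=1$, take $a=\lim_{r\to\infty}\mathcal U(1,r)\phi(r)$. Their initial values span a dense subspace of $E(I)L^2$. By \eqref{pl1}, the map $\psi\mapsto a$ is linear and bounded, so the two limits extend to all $\psi$.

The inequality follows from \eqref{pl2} and \eqref{pl3}, since $\mathcal U$ commutes with $h(\lambda)$. It shows that the spectral measure of $\psi$ is dominated by $C\|a(\lambda,\cdot)\|^2d\lambda$. Finally, the spectrum outside the regular intervals is countable.
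\end{proof}

\section{The Reduced Equation at Complex Energies}\label{sec5}

We first check that $V$ may be replaced by $V^\flat$ in \eqref{phase}. For $R\le R'\le2R$,
\[
\Theta_{R'}(\omega)-\Theta_R(\omega)=\int_{R<|x|<R'}VG\,dx,
\]
where $G(x)=|x|^{1-n}e^{|x|^{-1}\Delta_\Sp}(\hat x,\omega)$. By the Gaussian bounds for the heat kernel, the sum of $\sup|\nabla G|$ over the unit cubes in this annulus is $O(R^{1/2})$. The sum of $\sup G$ over the cubes meeting its boundary is $O(1)$. The integral of $|V|$ over each cube is $O(R^{-1})$. Since $m_0(D)$ has a Schwartz kernel of integral one, we get
\[
\int V\,(1-m_0(D))\big(G\mathbf 1_{\{R<|x|<R'\}}\big)dx=O(R^{-1/2})
\]
uniformly in $\omega$. Thus the difference of the two phases converges uniformly, and the replacement changes $U(t)$ only by a strongly convergent unitary multiplier.

In this section and the next, as long as $I$ is fixed, $\Theta$ denotes the phase of $V^\flat$. Put
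\[
\nu(r)=\mu(r)+r^{-1/2}\int_1^r\mu(\rho)\rho^{-1/2}d\rho .
\]
Then $\nu\to0$. By \eqref{flat} and the bound $\|\nabla^me^{\tau\Delta_\Sp}\|_{L^\infty\to L^\infty}\le C_m\tau^{-m/2}$ for $\tau\le1$,
\begin{equation}\label{Theta}
|\partial_r\Theta_r|\le\nu(r)/r,\qquad |\nabla_\omega^m\Theta_r|\le C_m\nu(r)r^{m/2},\quad m\ge1 .
\end{equation}

For the rest of this section, $V$ is square summable. Then $\int_1^\infty\nu^2\,dr/r<\infty$ by Young's inequality.

\begin{proposition}\label{prZ}
Put $Z(r,r_0)=e^{i\Theta_r/v}\,\mathcal U(r,r_0)\,e^{-i\Theta_{r_0}/v}$. For every $a\in\mathcal K$:
\begin{itemize}
\item[(i)] $Z(r,r_0)a$ converges in $\mathcal K$ as $r\to\infty$;
\item[(ii)] $\sup_{r\ge r_0}\|Z(r,r_0)a-a\|\to0$ as $r_0\to\infty$.
\end{itemize}
\end{proposition}

We let $k$ vary in a rectangle
\[
\mathcal R=\{k_1+i\epsilon;\ k_1>0,\ k_1^s\in I,\ 0<\epsilon<\epsilon_0\}.
\]
If $\epsilon_0$ is small, then for $l\ge0$
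\begin{equation}\label{diss}
c\epsilon l\le-\im\Lambda_k(l)\le C\epsilon l,\qquad |\Lambda_k(l)|\le Cl,\qquad |\im v^{-1}|\le C\epsilon .
\end{equation}
For $r\ge r_0$, the Dyson series shows that $\mathcal U(r,r_0)$ is analytic in $\mathcal R$ and strongly continuous up to the real axis. It also preserves $C^\infty(\Sp)$. For functions on $\Sp$ we write $|g|_r=r^{-1/2}\|\nabla_\omega g\|$.

\begin{lemma}\label{lmconj}
Let $\vartheta$ be a smooth complex function on $\Sp$ with $|\nabla\vartheta|\le\delta r^{1/2}$ and $|\Delta_\Sp\vartheta|\le\delta r$, where $\delta$ is small. Then $B_\vartheta=e^\vartheta\Lambda_k(\LL)e^{-\vartheta}-\Lambda_k(\LL)$ satisfies
\begin{gather}
\|B_\vartheta g\|\le C\delta r^{-1}(\|g\|+|g|_r),\label{B1}\\
|\langle B_\vartheta g,g'\rangle|\le C\delta r^{-1}\big(|g|_r\|g'\|+\|g\||g'|_r+\delta\|g\|\|g'\|\big).\label{B2}
\end{gather}
Multiplication by $\widetilde V-\partial_r\Theta_r$ satisfies \eqref{B2} with $\delta=\mu(r)$.
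\end{lemma}

\begin{proof}
The operator
\[
B=e^\vartheta\LL e^{-\vartheta}-\LL=r^{-2}(2\nabla\vartheta\cdot\nabla+\Delta_\Sp\vartheta-\nabla\vartheta\cdot\nabla\vartheta)
\]
satisfies \eqref{B1}. Integrating the term $\Delta_\Sp\vartheta$ by parts shows that it satisfies \eqref{B2}.

Let $\QQ=\LL(1+\LL)^{-1}$ and $\QQ_\vartheta=e^\vartheta\QQ e^{-\vartheta}$. Since $\|B(1+\LL)^{-1}\|\le C\delta$, the operator
\[
\QQ_\vartheta-\QQ=(1+\LL+B)^{-1}B(1+\LL)^{-1}
\]
is uniformly bounded and satisfies \eqref{B1}. The same holds for its adjoint. For $j\ge2$, write
\[
\QQ_\vartheta^j-\QQ^j=\sum_{i=0}^{j-1}\QQ_\vartheta^i(\QQ_\vartheta-\QQ)\QQ^{j-1-i}.
\]
This gives \eqref{B1}. For \eqref{B2}, use $\|\QQ g\|+|\QQ g|_r\le2|g|_r$ in the terms with $i<j-1$. In the last term use
\[
\|\QQ_\vartheta^*g'\|\le C\min\{\|g'\|,\ |g'|_r+\delta\|g'\|\}.
\]

Finally,
\[
\widetilde V-\partial_r\Theta_r=-\operatorname{div}\int_{r^{2/N-2}}^{1/r}\nabla e^{\tau\Delta_\Sp}V^\flat(r\,\cdot)\,d\tau,
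\]
and the vector field is bounded by $C\mu(r)r^{-3/2}$. An integration by parts completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prZ}]
For real $k$, the operator $Z$ is unitary and commutes with functions of $\lambda$. By density, it suffices to treat $a=g\in C^\infty(\Sp)$, independent of $\lambda$, with $\|g\|_{L^2(\Sp)}=1$. By the propagator identity, we may take $r_0$ large. For $k\in\mathcal R$, put
\[
\Phi(r)=Z(r,r_0)g,\quad \varphi=e^{-i\Theta_r\re v^{-1}}\Phi,\quad \mathcal M=\|\varphi\|^2=\|\Phi\|^2,\quad \mathcal E=|\varphi|_r^2 .
\]
By \eqref{Theta}, $\mathcal E(r_0)\le C(\nu(r_0)^2+r_0^{-1})$.

\emph{Step 1: estimates uniform in $\epsilon$.} With $\vartheta=-\Theta_r\im v^{-1}$, we have
\[
i\varphi'=\Big(\Lambda_k(\LL)+B_\vartheta+(\re v^{-1})\widetilde V+i(\im v^{-1})(\widetilde V-\partial_r\Theta_r)\Big)\varphi .
\]
Lemma \ref{lmconj} applies with $\delta=C\epsilon\nu$. The real potential does not contribute to $\mathcal M'$. Hence \eqref{diss}, \eqref{B2} and the Cauchy--Schwarz inequality give
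\begin{equation}\label{mass}
-C\epsilon(\mathcal E+\nu^2\mathcal M)\le r\mathcal M'\le C\epsilon\nu^2\mathcal M .
\end{equation}
In particular $\mathcal M\le C$, uniformly in $r$, $r_0$ and $k$.

Pairing the equation with $\LL\varphi$ and using \eqref{B1}, we get
\begin{equation}\label{energy}
\begin{split}
r\mathcal E'&\le-\mathcal E-c\epsilon r^2\|\LL\varphi\|^2+C\nu r\|\LL\varphi\|\big(1+\epsilon\mathcal E^{1/2}\big)\\
&\le-\tfrac12\mathcal E+C\epsilon^{-1}\nu^2 .
\end{split}
\end{equation}
It follows that $\epsilon\mathcal E(r)\to0$ uniformly in $k$, and that
\begin{equation}\label{loss}
\epsilon\int_{r_1}^\infty\mathcal E\,\frac{dr}r\le2\epsilon\mathcal E(r_1)+C\int_{r_1}^\infty\nu^2\,\frac{dr}r,\qquad r_1\ge r_0 .
\end{equation}
The right side tends to $0$ as $r_1\to\infty$, uniformly in $k\in\mathcal R$.

\emph{Step 2: convergence for fixed $k\in\mathcal R$.} We have
\[
i\Phi'=\big(\Lambda_k(\LL)+B_{i\Theta_r/v}+v^{-1}(\widetilde V-\partial_r\Theta_r)\big)\Phi,\qquad |\Phi|_r^2\le C(\mathcal E+\nu^2).
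\]
For $r\ge r_1$, Lemma \ref{lmconj} therefore gives
\[
r\Big|\frac d{dr}\langle\Phi(r),\Phi(r_1)\rangle\Big|\le C\Big(\mathcal E(r)+\nu(r)^2+\frac{r_1}r|\Phi(r_1)|^2_{r_1}\Big).
\]
Combining this with \eqref{mass} and \eqref{loss}, we obtain
\begin{equation}\label{cauchy}
\sup_{r\ge r_1}\|\Phi(r)-\Phi(r_1)\|^2\le C\Big(\mathcal E(r_1)+\nu(r_1)^2+\epsilon^{-1}\int_{r_1}^\infty\nu^2\,\frac{dr}r\Big).
\end{equation}
Thus $\Phi(r)$ converges in $L^2(\Sp)$. Its limit $\Phi_\infty(k)$ is bounded and analytic in $\mathcal R$.

\emph{Step 3: passage to real $k$.} We use two standard facts about bounded analytic functions on $\mathcal R$ with values in a separable Hilbert space. They have boundary values in norm almost everywhere. If a uniformly bounded sequence converges pointwise in $\mathcal R$, its boundary values converge weakly in $L^2$. Both facts follow from the case of the disc by conformal mapping.

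By \eqref{mass} and \eqref{loss},
\[
\|\Phi_\infty(k)\|^2\ge\mathcal M(r_1,k)-o(1)\qquad(r_1\to\infty),
\]
uniformly in $k\in\mathcal R$. For fixed $r_1$, we have $\mathcal M(r_1,k_1+i\epsilon)\to1$ as $\epsilon\to0$. So the boundary values of $\Phi_\infty$ on the real axis have norm at least $1$. They are the weak limit in $\mathcal K$ of $Z(r,r_0)g$, which has norm $1$ for each real $k$. The convergence is therefore strong, and (i) follows.

For (ii), take any sequences $r\ge r_0\to\infty$. By \eqref{cauchy} with $r_1=r_0$, we have $Z(r,r_0)g\to g$ at each point of $\mathcal R$. Hence this holds weakly in $\mathcal K$, and then strongly by unitarity.
\end{proof}

\section{Existence and Asymptotic Completeness of Wave Operators}\label{sec6}

Define an isomorphism $\mathcal J:E_0(I)L^2\to\mathcal K$ by
\[
\mathcal Jf(\lambda,\omega)=(2\pi)^{-\frac n2}e^{-\frac{i\pi(n-1)}4}k^{\frac{n-1}2}v^{-1}\hat f(k\omega),\qquad \hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx .
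\]

\begin{lemma}\label{lmU}
Let $f\in E_0(I)L^2$. Then $(1-\beta_t)U(t)f\to0$ as $t\to+\infty$. As $R\to\infty$,
\begin{gather}
\sup_{R\le t\le K'R}\|e^{itH}U(t)f-e^{iRH}U(R)f\|\to0\quad\text{for every }K'>1,\label{slow}\\
[\mathcal Y(U(\cdot)f)-e^{ikr-i\Theta_r/v}\mathcal Jf]_R\to0 .\label{prof}
\end{gather}
\end{lemma}

\begin{proof}
By density and \eqref{pl1}, we may assume $\hat f\in C_c^\infty(p^{-1}(I))$. Write $U(t)f=e^{-itH_0}f_t$. By \eqref{Theta}, the derivatives of $\hat f_t$ of order $m$ are $O(t^{m/2})$. Non-stationary phase gives
\[
\|(1-\beta_t)U(t)f\|_s=O(t^{-2}).
\]
By \eqref{tail} and \eqref{Theta}, the derivative of $e^{itH}U(t)f$ is thus $o(1/t)$. This proves \eqref{slow}.

For \eqref{prof}, we may replace $\Theta_t$ and $\Theta_r$ by $\Theta_R$, using \eqref{pl1} and \eqref{Theta}. Note that
\[
\|\Delta_\Sp\hat f_R\|=o(R),\qquad \|\partial_k\hat f_R\|=O(\log R).
\]
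Expand $\hat f_R$ in spherical harmonics and use the uniform bound (see \cite{Kr})
\[
\Big|\sqrt{\pi z/2}\,J_m(z)-\cos\big(z-\tfrac{m\pi}2-\tfrac\pi4\big)\Big|\le C\,\frac{1+m^2}z,\qquad z\ge1,\ m\ge-\tfrac12 .
\]
For $R\le r\le2R$, Plancherel's theorem gives
\[
r^{\frac{n-1}2}(e^{-itH_0}f_R)(r\omega)=(2\pi)^{-\frac12}\int e^{-it\lambda}\big(e^{ikr}a_R(\lambda,\omega)+i^{n-1}e^{-ikr}a_R(\lambda,-\omega)\big)d\lambda+o(1)
\]
in $L^2(dt\,d\omega)$, where $a_R=\mathcal Jf_R$. Integrate once by parts in $\lambda$. The contribution of $e^{-ikr}$ has norm $O(R^{-1/2}\log R)$ on $\{t>0\}$. The contribution of $e^{ikr}$ satisfies the same bound outside $\{t>0,\ \beta(r\omega/t)=1\}$. This proves \eqref{prof}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Complex conjugation exchanges the two directions of time, so we consider $t\to+\infty$. Let $\mathscr D$ be the closed subspace of those $f$ for which $e^{itH}U(t)f$ converges. Fix a regular interval $I$.

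\emph{Completeness.} Let $\psi\in E(I)L^2$. By Corollary \ref{corR} and Proposition \ref{prZ}(i), there is $f\in E_0(I)L^2$ such that
\begin{equation}\label{match}
[\mathcal Y(e^{-itH}\psi)-e^{ikr-i\Theta_r/v}\mathcal Jf]_R\to0 .
\end{equation}
Apply \eqref{pl2} to $e^{-itH}\psi-U(t)f$. By \eqref{prof},
\[
\inf_{R\le t\le2R}\|\psi-e^{itH}U(t)f\|\to0 .
\]
By \eqref{slow}, $e^{itH}U(t)f\to\psi$. So \eqref{match} implies that $f\in\mathscr D$ and $\psi=W_+^\Theta f$.

\emph{Existence.} Let $\hat f\in C_c^\infty(p^{-1}(I))$, and choose $h\in C_c^\infty(I)$ with $h(H_0)f=f$. Consider
\[
\psi^T(t)=e^{-i(t-T)H}h(H)U(T)f .
\]
Since $\|xf_T\|\le CT^{1/2}$, these solutions have the form \eqref{data} with $T_0=T$ and with uniform constants. Let $\phi^T$ be given by Proposition \ref{prR}, where we may assume $K_1\ge K$.

Lemmas \ref{lmfc} and \ref{lmU} show that $h(H)U(T)f-U(T)f\to0$. By \eqref{slow}, $\psi^T(t)-U(t)f\to0$ uniformly for $T\le t\le KK_1T$. Now \eqref{pl1} and \eqref{prof} provide $r_0\in[K_1T,2K_1T]$ with
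\[
\phi^T(r_0)=e^{-i\Theta_{r_0}/v}\mathcal Jf+o(1),\qquad T\to\infty .
\]
Propositions \ref{prR} and \ref{prZ}(ii) then give
\[
\sup_{r\ge r_0}\|e^{i\Theta_r/v}\phi^T(r)-\mathcal Jf\|\to0 .
\]
Let $f^T\in\mathscr D$ be the vector associated with $\psi^T(0)$ by \eqref{match}. The last limit shows that $f^T\to f$. Hence $f\in\mathscr D$.

Letting $I$ vary, we obtain $\mathscr D=L^2$ and $\operatorname{Ran}W_+^\Theta\supset\Hac$. For fixed $\tau$, $\Theta_{t+\tau}-\Theta_t\to0$ uniformly, so $W_+^\Theta$ intertwines $H_0$ and $H$. Its range is therefore contained in $\Hac$. Corollary \ref{corR} gives $\mathscr H_{\mathrm{sc}}=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $m_t$ be the unitary Fourier multiplier $e^{i\Theta_t/v}$, so that
\[
e^{itH}e^{-itH_0}=e^{itH}U(t)m_t .
\]
If $m_t$ converges strongly, its limit $m$ is a unitary multiplier. Then $W_+=W_+^\Theta m$ exists and has range $\Hac$. Conversely, suppose that $W_+$ exists. Its range lies in $\Hac$, where $U(t)^*e^{-itH}$ converges strongly by Theorem \ref{thmA}. So $m_t$ converges strongly.

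Strong convergence of $m_t$ is equivalent to local convergence in measure of its symbol. For $s=1$ we have $v=1$, and we are done. For $s\ne1$, $\tau=1/v$ can be used as the radial variable. The assertion then follows because $\int_1^2|e^{i\tau z}-1|^2d\tau$ is comparable to $\min\{z^2,1\}$ for real $z$. Complex conjugation gives the result for $W_-$.
\end{proof}

\section{Non-Existence of Wave Operators}\label{sec7}

We now prove Theorem \ref{thmC}. The construction is modelled on Kakutani's dichotomy for product measures \cite{Ka}: each annulus changes the modulus of the wave by a relative amount of order $\delta_j$. Decreasing the $\delta_j$, we may assume that $\delta_j\le1$ and $\delta_j\to0$, while still $\sum\delta_j^2=\infty$.

Fix a non-zero $\alpha\in C_c^\infty(\frac12,1)$ with $\alpha\ge0$ and $|\alpha'|\le e^{-2}$. Let $\mathbf e$ be one of the first two coordinate vectors, let $0<\theta\le1$, and put $\tau(\omega)=\theta^2(1-(\omega\cdot\mathbf e)^2)$. A \emph{block} is a finite set of consecutive annuli on which
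\begin{equation}\label{block}
V(r\omega)=\varepsilon_j\delta_jR_j^{-1}\alpha'(\rho)\,e^{\tau(\omega)/\rho}\cos\big(\theta R_j^{1/2}\omega\cdot\mathbf e\big),\qquad \rho=r/R_j\in(\tfrac12,1),
\end{equation}
with signs $\varepsilon_j=\pm1$. Our potential will consist of disjoint blocks and will vanish elsewhere. It is then smooth and admissible, with $|V|\le\delta_j/R_j$ on $X_j$. Since $\nabla^2V=O(\langle x\rangle^{-2})$, we have $m_0(D)V-V=O(\langle x\rangle^{-2})$. We may therefore take $V^\flat=V$ in Section \ref{sec4}.

For smooth $g$, put $g_R=ge^{\pm i\theta R^{1/2}\omega\cdot\mathbf e}$. Then $R^{-1}\Delta_\Sp g_R=-\tau g_R+O(R^{-1/2})$. Duhamel's formula gives
\begin{equation}\label{wkb}
e^{zR^{-1}\Delta_\Sp}g_R=e^{-z\tau}g_R+O(R^{-1/2})
\end{equation}
in $L^2(\Sp)$ for bounded $z$ with $\re z\ge0$, and in $L^\infty(\Sp)$ if $z>0$. It follows that on a block
\[
\partial_r\Theta_r=\varepsilon_j\delta_jR_j^{-1}\big(\alpha'(\rho)\cos(\theta R_j^{1/2}\omega\cdot\mathbf e)+O(R_j^{-1/2})\big).
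\]
As $\int\alpha'=0$ and $\delta_j\to0$, the phase $\Theta_R$ converges uniformly, however the blocks are chosen.

Given an interval $I\Subset(0,\infty)$ and $N\ge3$, let
\[
\mathcal U_0(r)=\exp\Big(i\int_r^\infty\Lambda_k(-r'^{-2}\Delta_\Sp)\,dr'\Big).
\]
This operator tends strongly to the identity as $r\to\infty$. If $\phi$ solves \eqref{model}, then $b(r)=\mathcal U_0(r)^{-1}\phi(r)$ is constant between blocks.

\begin{lemma}\label{lmblock}
There is $c_1=c_1(I,N)>0$ with the following property. For every $b\in\mathcal K$, there are blocks arbitrarily far from the origin that transform $b$ into a vector $b'$ with $\big\||b'|-|b|\big\|\ge c_1\|b\|$.
\end{lemma}

\begin{proof}
Let $\|b\|=1$. The passage through $X_j$ is a unitary operator of the form $1+\varepsilon_j\delta_jT_j+O(\delta_j^2)$. Here $\varepsilon_j\delta_jT_j$ is the first Dyson term, $T_j$ does not depend on the signs, and $\|T_j\|\le C$.

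On $X_j$ we have $\widetilde V-V=o(\delta_j/R_j)$, because $N\ge3$. We also have $\Lambda_k(l)=l/(2k)+O(l^2)$. Apply \eqref{wkb} with $z=i/(2k\rho)$. First for smooth $b$, and then by density for every $b$, we get $T_jb-m_jb\to0$, where
\[
m_j=-\frac iv\cos\big(\theta R_j^{1/2}\omega\cdot\mathbf e\big)\int\alpha'(\rho)\,e^{\tau/\rho}e^{-i\tau/(2k\rho)}d\rho .
\]
In particular,
\[
\re m_j=-\frac\tau{2kv}\cos\big(\theta R_j^{1/2}\omega\cdot\mathbf e\big)\Big(\int\alpha(\rho)\rho^{-2}d\rho+O(\tau)\Big).
\]
Fix $\theta$ small, depending on $I$. The two choices of $\mathbf e$ give functions $\tau$ whose sum is at least $\theta^2$, so for one of them $\|\tau b\|\ge\theta^2/2$. Since $n\ge2$, the square of the cosine tends weakly to $\frac12$. Thus $\|b\re m_j\|^2\ge c$ for all large $j$, with $c$ independent of $b$.

Let $d>0$ be small. Take a distant block with $d\le\sum\delta_j^2\le2d$, and choose independent symmetric random signs. The vector $b_j$ entering $X_j$ depends only on the earlier signs, so the terms $\varepsilon_j\delta_jT_jb_j$ are orthogonal in expectation. This gives $\mathbb E\|b_j-b\|^2\le Cd$. Applying the same orthogonality to $\varepsilon_j\delta_jT_j(b_j-b)$, we obtain
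\[
\mathbb E\|b'-(1+\Xi)b\|^2\le Cd^2+o(1),\qquad \Xi=\sum_j\varepsilon_j\delta_jm_j,
\]
where $o(1)$ tends to zero as the block moves away. Furthermore,
\[
\mathbb E\|b\re\Xi\|^2\ge cd,\qquad \mathbb E|\Xi|^4\le Cd^2,\qquad \big||1+\Xi|-1-\re\Xi\big|\le C|\Xi|^2 .
\]
Therefore
\[
\big(\mathbb E\||b'|-|b|\|^2\big)^{1/2}\ge(cd)^{1/2}-Cd-o(1).
\]
It remains to fix $d$ small, move the block far enough away, and choose the signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For each interval $I\Subset(0,\infty)$ with rational endpoints, fix $\beta$, $K$ and a countable dense subset of $\mathcal K$. List all triples $(I,N,a_1)$, with $a_1$ in this subset, so that each occurs infinitely often.

We add one block at each stage. At stage $m$, with triple $(I,N,a_1)$, let $b_m$ be the value of $\mathcal U_0(r)^{-1}\mathcal U(r,1)a_1$ beyond the earlier blocks. Put $u_m(t)=e^{-itH_0}\mathcal J^{-1}b_m$. By Lemma \ref{lmU} for the zero potential, there is an arbitrarily large $S_m$ such that
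\[
[\mathcal Yu_m-e^{ikr}\mathcal U_0(r)b_m]_R+\|(1-\beta_R)u_m(R)\|\le1/m,\qquad R\ge S_m/K .
\]
Take $S_m/K$ beyond all radii used so far, and keep $V=0$ for $S_m/K\le r\le2KS_m$. Beyond this gap, place a block from Lemma \ref{lmblock}, which transforms $b_m$ into $b_m'$. Then choose $S_m'$ and a second gap for $b_m'$ in the same way.

Suppose that $0\ne\psi\in\Hac$ and that $|\mathscr Fe^{-itH}\psi|$ converges. For $h\in C_c^\infty(\R)$, the operator $h(H)-h(H_0)$ is compact, so $h(H)\psi$ has the same property. We may thus assume that $\psi\in E(I)L^2$ for a regular interval $I$ with rational endpoints. Corollary \ref{corR} provides $N$ and $a\ne0$. Choose $a_1$ from the dense set with $\|a-a_1\|\le\epsilon\|a\|$.

Let $m$ run through the stages assigned to $(I,N,a_1)$. By \eqref{pl2}, there is $t_m\in[S_m,2S_m]$ such that
\[
\|e^{-it_mH}\psi-e^{-it_mH_0}\mathcal J^{-1}b_m\|\le C\epsilon\|a\|+o(1).
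\]
The same holds for $b_m'$ at some time in $[S_m',2S_m']$. Take Fourier transforms and moduli. The assumed convergence gives
\[
c_1(1-\epsilon)\|a\|\le\big\||b_m'|-|b_m|\big\|\le C\epsilon\|a\|+o(1).
\]
This is impossible for small $\epsilon$.

Finally, if $e^{-itH}\psi-e^{-iS(t,D)}f\to0$ with $S$ real, then $|\mathscr Fe^{-itH}\psi|\to|\hat f|$. Since $W_+$ would have its range in $\Hac$, it does not exist. By complex conjugation, neither does $W_-$.
\end{proof}

\section{Decay and Regularity of Eigenfunctions}\label{sec8}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Proposition \ref{prM}, Corollary \ref{corR} and Weyl's theorem, only the statements about decay remain. Let $Hu=\lambda u$ with $\lambda\ne0$. Put $L^2_\alpha=\langle x\rangle^{-\alpha}L^2$ and $H^s_\alpha=\langle x\rangle^{-\alpha}H^s$. The latter space consists of the $u$ with $(I-\Delta)^{s/2}u\in L^2_\alpha$. By induction, it suffices to prove that
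\[
u\in H^s_{\alpha-1/2}\ \Longrightarrow\ u\in H^s_\alpha,\qquad 0<\alpha<s+\tfrac n2 .
\]
The assumption gives $Vu\in L^2_{\alpha+1/2}$.

Take $\chi$ as in Section \ref{sec2} if $\lambda>0$, and $\chi=0$ if $\lambda<0$. Put $w=\chi(D)u$. The function $\langle\xi\rangle^s(1-\chi)/(p-\lambda)$ is smooth with bounded derivatives away from the origin. It belongs to $H^\gamma_{\mathrm{loc}}$ for every $\gamma<s+\frac n2$. It therefore multiplies $H^\gamma$ when $\frac n2<\gamma<s+\frac n2$, and it multiplies $H^\alpha$ by interpolation. Hence $u-w\in H^s_\alpha$, which settles the case $\lambda<0$.

For $\lambda>0$, we have $(-\Delta-k^2)w=F$, where $F=m(D)Vu$ with $m\in C_c^\infty$. For $0<\tau<1$, let $\varpi=\langle x\rangle^\alpha\langle\tau x\rangle^{-\alpha}$. This weight is bounded and increases with $|x|$. Pair the equation with $\varpi^2w$, and with $X\cdot\nabla w+\frac12(\operatorname{div}X)w$, where $X=\varpi^2x$. The pairings are legitimate because $\langle x\rangle F\in L^2$. The matrix $\nabla X$ is at least $\varpi^2$, and the lower order terms are controlled by the induction hypothesis. We obtain, uniformly in $\tau$,
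\[
k^2\|\varpi w\|^2\le\|\varpi\nabla w\|^2+C,\qquad \|\varpi\nabla w\|^2\le\|\varpi\langle x\rangle F\|\,\|\varpi\nabla w\|+C .
\]
By \eqref{tail}, for every $\epsilon>0$,
\[
\|\varpi\langle x\rangle F\|\le C\|\varpi\langle x\rangle Vu\|\le\epsilon\|\varpi u\|_s+C_\epsilon\le C\epsilon\|\varpi w\|+C'_\epsilon .
\]
Choose $\epsilon$ small and let $\tau\to0$. This gives $w\in L^2_\alpha$. Since $\hat w$ has compact support, $w\in H^s_\alpha$.

For the endpoint, let $\Omega$ be the unit ball. The operator $\mathbf 1_\Omega(H_0+1)^{-1}\mathbf 1_\Omega$ is compact and strictly positive on $L^2(\Omega)$. It therefore has an eigenfunction $f$ with $\int f\ne0$; call the eigenvalue $\kappa>0$. Then $u=(H_0+1)^{-1}f$ is an eigenfunction of $H_0-\kappa^{-1}\mathbf 1_\Omega$ with eigenvalue $-1$.

If $u\in L^2_{s+n/2}$, then $|\xi|^s=\hat f/\hat u-1$ belongs to $H^{s+n/2}$ near the origin, because $\hat u(0)\neq0$. This is false unless $s$ is an even integer.
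\end{proof}

\end{document}
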